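\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\def\op{\operatorname}
\def\g{\Gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\ep{\epsilon}
\def\hka{\hat\kappa}
\def\hla{\hat\lambda}
\def\cofin{\op{cofin}}
\def\coini{\op{coini}}
\def\supp{\op{supp}}
\def\inc{\op{Inc}}
\def\reg{\op{Reg}}
\def\opp{^{\op{opp}}}
\def\rlex{\R^I_{\op{lex}}}
\def\hh{\mathbf H}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cJ{\mathcal J}
\def\e{\medskip}
\def\defn{\e\noindent{\bf Definition. }}

\title[Cuts and their spectra]{Cuts and their spectra in ordered groups and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

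\begin{document}

\begin{abstract}
We compute the cofinality and coinitiality of every cut in a Conradian left-ordered group, assuming neither divisibility nor commutativity, and we solve two inverse problems. First, the invariance groups of the non-ball cuts without a convexity gap can be prescribed at will, over any skeleton smaller than the first subtle cardinal. This bound is optimal. Second, we determine exactly which sets of cofinalities occur for the ball cuts and the non-ball cuts of an ordered group, of an ordered field, and of an extension of a given ordered abelian group or field.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{character} of a cut is the pair formed by the cofinality of its lower part and the coinitiality of its upper part. Several completeness and saturation properties of ordered groups and fields depend only on which characters occur. The survey \cite{Kuhl} gives an account of them.

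Kuhlmann and Nart expressed the character of every cut in a divisible ordered abelian group in terms of its invariance group \cite[Thms. 4.5, 4.8]{KN}. Our purpose is to drop divisibility and commutativity, and then to find all configurations of invariance groups and of characters that actually occur. The terminology is explained in Sections \ref{secBack} and \ref{secCuts}.

In Section \ref{secCuts}, we compute the characters of all cuts in a Conradian left-ordered group, and so in any bi-ordered group (Theorem \ref{Char}). The formulas fail for general left orderings. For abelian groups, they can largely be read from the analysis of ultrametric balls by K. Kuhlmann, F.-V. Kuhlmann and Shelah \cite[Sec. 3]{KKS}, whose method we adapt. A recent exposition of the classification of cuts in the abelian case is \cite{Vaq}. The main novelty of this paper lies in the converse results that follow.

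The skeleton of a group determines everything in these formulas except one datum: the set of limit segments whose convex subgroup is the invariance group of a non-ball cut. In Section \ref{secInv}, we prove that this set is completely arbitrary for all skeletons of size at most $\chi$ if and only if there is no subtle cardinal $\le\chi$ (Theorem \ref{Subtle}).

In Section \ref{secSpec}, we attach to a group its \emph{spectrum}, which lists separately the characters of its ball, non-ball, principal and improper cuts. We characterize the spectra by three conditions, one of which concerns weakly compact cardinals. We also decide which spectra are attained by extensions of a given abelian group (Theorem \ref{Spec}).

In Section \ref{secFields}, we solve the same two problems on spectra for ordered fields (Theorem \ref{Fields}). In particular, a set of pairs of infinite regular cardinals is the set of characters of the non-principal proper cuts of a real closed field if and only if it is symmetric and its entries form an initial segment of the infinite regular cardinals (Corollary \ref{Plain}).

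For ordered sets, the problem of prescribing the characters goes back to Hausdorff \cite{Hau}. As reported in \cite{Kuhl}, Rolland \cite{Rol} states that non-ball cuts have symmetric characters, and that there are power series fields in which preassigned characters occur. Extensions of ordered fields which \emph{omit} characters, notably all $(\ka,\ka)$, were constructed by Shelah \cite{She} and in \cite{KKS}. The latter paper also builds ordered sets whose non-principal cuts have characters given by the graphs of two functions. We know of no earlier characterization of the possible spectra of groups or fields, and of no earlier form of Theorem \ref{Subtle}. All proofs are carried out in ZFC.

\section{Background on ordered sets and groups}\label{secBack}

\subsection{Ordered sets and cuts}
All orderings are total. We write $I\opp$ for $I$ with the reverse ordering, and $I+J$, $\sum_{j\in J}I_j$ for ordered sums. The class of infinite regular cardinals is $\reg$, and $\hka=\max(\ka,\aleph_0)$.

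A \emph{cut} $D=(D^L,D^R)$ in $I$ consists of an initial segment and its complement. We often identify it with the initial segment. Its character is
$$(\ka(D),\la(D))=(\cofin(D^L),\coini(D^R)).$$
The cut is \emph{proper} if both parts are non-empty, \emph{principal} if $\ka(D)=1$ or $\la(D)=1$, and a \emph{jump} if both equalities hold. The cuts just below and just above a subset $M$ are $M^-$ and $M^+$. A subset \emph{straddles} $D$ if it meets both parts. Two disjoint convex sets cannot straddle the same cut. We put
$$\Sigma(I)=\{(\hka(S),\hla(S))\mid S\mbox{ a proper cut in }I\}.$$

A \emph{limit segment} is a non-empty initial segment without a maximum. A \emph{monotone $\ka$-sequence} is a subset isomorphic to $\ka$ or $\ka\opp$. It is \emph{bounded} if it has both an upper and a lower bound. We use the following classical fact \cite[Sec. 8]{CN}: an uncountable regular cardinal $\rho$ is weakly compact if and only if every ordered set of cardinality $\rho$ contains a monotone $\rho$-sequence.

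\begin{lemma}\label{Chain}
Let $S$ and $X$ be non-empty ordered sets. Suppose that $X$ is the union of a weakly increasing family $(U_s)_{s\in S}$ of initial segments $U_s\ne X$. Then $\cofin(X)=\cofin(S)$.
\end{lemma}

\begin{proof}
Choose $x_s\in X\setminus U_s$ for each $s$, and $s_x$ with $x\in U_{s_x}$ for each $x$. The maps $s\mapsto x_s$ and $x\mapsto s_x$ send cofinal subsets to cofinal subsets.
\end{proof}

In particular, a weakly increasing map onto an ordered set without a maximum preserves the cofinality.

\subsection{Conradian groups}
Let $\g$ be a non-trivial group with an ordering invariant under left multiplication. We write $\g$ multiplicatively, unless it is assumed to be abelian. Its convex subgroups form a chain, closed under unions and intersections. The left cosets of a convex subgroup $H$ are convex, so $\g/H$ is an ordered set. If $H\subsetneq H'$ are convex subgroups and $1<g\in H'\setminus H$, then $g^{-1}<H<g$. Hence,
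\begin{equation}\label{bounded}
aH'\mbox{ contains elements above }aH\mbox{ and elements below }aH.
\end{equation}

Let $(H_i)_{i\in I}$ be the convex subgroups generated by single elements $g\ne1$, indexed so that $i<j$ means $H_i\supsetneq H_j$. The convex subgroups of $\g$ correspond bijectively to the initial segments $S$ of $I$, through
$$H_S=\{1\}\cup\bigcup\nolimits_{i\notin S}H_i.$$
If $S$ has a maximum $i$, then $H_S$ is the largest proper convex subgroup $H_i^*$ of $H_i$. This is called a \emph{convexity gap} in \cite{KN}. If $S$ is a limit segment, then $H_S=\bigcap_{i\in S}H_i$.

\defn The group $\g$ is \emph{Conradian} if, for all $i\in I$, the subgroup $H_i^*$ is normal in $H_i$ and $C_i=H_i/H_i^*$ is order-isomorphic to a subgroup of $\R$. The \emph{skeleton} of $\g$ is $(I,(C_i)_{i\in I})$. An initial segment $S$ is \emph{discrete} if it has a maximum $i$ and $C_i$ is cyclic.\e

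All bi-ordered groups, in particular all ordered abelian groups, are Conradian \cite{Con}. Reversing the ordering of a Conradian group gives a Conradian group with the same convex subgroups. Thus, statements about lower parts of cuts have duals for upper parts.

\begin{lemma}\label{CofH}
If $\g$ is Conradian and $S\ne I$, then $\cofin(H_S)=\coini(H_S)=\hla(S)$.
\end{lemma}

\begin{proof}
If $I\setminus S$ has a minimum $i$, then $H_S=H_i$ maps onto $C_i$, which has cofinality $\aleph_0$. Otherwise, apply Lemma \ref{Chain} to the initial segments of $H_S$ generated by the $H_i$, for $i\in(I\setminus S)\opp$. They differ from $H_S$ by (\ref{bounded}). The coinitiality is obtained by duality.
\end{proof}

\subsection{Hahn products}
Let $\rlex$ be the lexicographically ordered group of all $x\in\R^I$ with well-ordered support, and let $e_i$ be its unit vectors. For an initial segment $S$, the \emph{truncation} $x_S$ agrees with $x$ on $S$ and vanishes elsewhere. We write $x_{<i}$ when $S=I_{<i}$.

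For an ordered abelian group $G$, the power series field $\R((G))$ has additive group $\R^G_{\op{lex}}$. We shall use three classical theorems, for which we refer to \cite{PC}.
\begin{itemize}
\item An ordered abelian group with index set $I$ embeds in $\rlex$ (Hahn).
\item If $G$ is divisible, then $\R((G))$ is real closed.
\item An ordered field whose natural valuation has value group $G$ embeds, as an ordered field, in $\R((G\otimes\Q))$.
\end{itemize}
Note that this value group is the index set of the additive group of the field.

\section{Cuts in Conradian groups}\label{secCuts}

\subsection{Invariance group and nest of a cut}
Let $D$ be a proper cut in a left-ordered group $\g$. Its \emph{invariance group} is the largest convex subgroup $H$ with $D^LH=D^L$, that is, such that no left coset of $H$ straddles $D$. In a bi-ordered group, the stabilizer $\{h\mid D^Lh=D^L\}$ is convex, so we recover the usual notion.

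The cut $D$ induces a cut $D/H$ in $\g/H$, and $D$ is a \emph{ball cut} if $D/H$ is principal. By (\ref{bounded}), the proper ball cuts with invariance group $H\ne\g$ are exactly the cuts $(aH)^\pm$. They are principal if and only if $H=\{1\}$.

\defn A \emph{nest} over an initial segment $S$ of $I$ is a family $(B_i)_{i\in S}$, where $B_i$ is a left coset of $H_i$ and $B_i\supset B_j$ for $i<j$.\e

Suppose that $D$ has invariance group $H_S$. Then $S\neq\emptyset$, and for each $i\in S$ exactly one coset $B_i$ of $H_i$ straddles $D$. By uniqueness, these cosets form a nest, the \emph{nest of $D$}.

\subsection{Cofinality and coinitiality of all cuts}
The two improper cuts are covered by Lemma \ref{CofH}, with $S=\emptyset$.

\begin{theorem}\label{Char}
Let $D$ be a proper cut in a Conradian group $\g$, with invariance group $H=H_S$. Put $u=1$ if $S=I$, and $u=\hla(S)$ otherwise. Then $D/H$ is a jump if and only if $S$ is discrete, and the character of $D$ is given by Figure \ref{Table}.
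\end{theorem}

\begin{figure}[h]
\caption{The characters of the proper cuts}\label{Table}\e
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|}\hline
$S$&$D$&$\ka(D)$&$\la(D)$\\\hline
discrete&$(aH)^+=(bH)^-$&$u$&$u$\\\hline
not discrete&$(aH)^+$&$u$&$\hka(S)$\\\hline
not discrete&$(aH)^-$&$\hka(S)$&$u$\\\hline
not discrete&non-ball&$\hka(S)$&$\hka(S)$\\\hline
\end{tabular}
\end{figure}

\begin{proof}
If $D=(aH)^+$, then $\ka(D)=\cofin(H)=u$, by Lemma \ref{CofH}. Otherwise, the lower part of $D/H$ has no maximum and $\ka(D)=\ka(D/H)$. By duality, it remains to prove the claim about jumps, and that $\ka(D)=\hka(S)$ in this second case. Let $(B_i)_{i\in S}$ be the nest of $D$.

Suppose that $S$ has a maximum $i$. The convex subset $B_i/H$ of $\g/H$ is isomorphic to $C_i$, and $D/H$ restricts to a proper cut in it, with the same character. If $C_i$ is cyclic, this cut is a jump. If not, $C_i$ is dense in $\R$. Then the cut is not a jump, and its lower part has a maximum or has cofinality $\aleph_0=\hka(S)$.

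Suppose that $S$ is a limit segment. If $aH<bH$, there is $i\in S$ with $a^{-1}b\notin H_i$. By (\ref{bounded}), $aH_i$ contains a coset of $H$ strictly between $aH$ and $bH$. Hence $\g/H$ has no jumps.

Assume that the lower part of $D/H$ has no maximum, and put
$$U_i=\{d\in D^L\mid d<B_i\},\qquad i\in S.$$
These initial segments of $D^L$ increase with $i$, and they differ from $D^L$ because $B_i$ meets $D^L$. Given $d\in D^L$, choose $d'\in D^L$ with $dH<d'H$, and $i\in S$ with $d^{-1}d'\notin H_i$. The convex set $B_i$ meets $D^R$, so if it contained $d$ it would contain $d'$, which is impossible. Hence $d\in U_i$. Lemma \ref{Chain} now gives $\ka(D)=\cofin(S)$.
\end{proof}

For divisible abelian groups no segment is discrete, and we recover \cite[Thms. 4.5, 4.8]{KN}.\e

\noindent{\bf Examples. }(1) Let $\Lambda$ be an ordered abelian group of cofinality $\aleph_1$. The cut $(\{0\}\times\Lambda)^+$ has character $(\aleph_1,\aleph_1)$ in the lexicographic product $\Z\times\Lambda$, but $(\aleph_1,\aleph_0)$ in $\Q\times\Lambda$.

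(2) The Conradian hypothesis cannot be omitted. Let $\g$ be the group of maps $x\mapsto ax+b$, $a>0$, of an ordered field $K$. Order it by comparing the pairs $(g(0),g(1))$ lexicographically. This ordering is left-invariant. The stabilizer $H$ of $0$ is convex, and $\g/H\simeq K$ as ordered sets. Also, $H$ is a maximal subgroup, because $\g=H\cup HgH\cup Hg^{-1}H$ for all $g\notin H$. So every non-principal proper cut in $K$ lifts to a non-ball cut in $\g$, with the same character and with invariance group $H$. By Corollary \ref{Plain}, these characters can be asymmetric and different from one another.

\subsection{Existence of non-ball cuts}
Every proper convex subgroup is the invariance group of a ball cut. For non-ball cuts we have the following criterion.

\begin{proposition}\label{Nest}
Let $\g$ be Conradian, and let $S\ne\emptyset$ be an initial segment of $I$. Then $H_S$ is the invariance group of a non-ball cut if and only if one of the following holds.
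\begin{enumerate}
\item $S$ has a maximum $i$, and $C_i$ is neither cyclic nor isomorphic to $\R$.
\item $S$ is a limit segment, and some nest over $S$ has empty intersection.
\end{enumerate}
\end{proposition}

\begin{proof}
If $i=\max(S)$, a cut with invariance group $H_S$ amounts to a coset $B_i$ of $H_i$ and a proper cut in $B_i/H_S\simeq C_i$. The groups listed in (1) are the subgroups of $\R$ having a non-principal proper cut.

Let $S$ be a limit segment. For a non-ball cut with invariance group $H_S$, the proof of Theorem \ref{Char} shows that each element of $D^L$ lies below some $B_i$. Dually, each element of $D^R$ lies above some $B_i$. Hence the nest has empty intersection.

Conversely, a nest with empty intersection defines a cut $D$ by
$$D^L=\{g\mid g<B_i\mbox{ for some }i\in S\},\qquad D^R=\{g\mid g>B_i\mbox{ for some }i\in S\}.$$
Applying (\ref{bounded}) to $B_j\subset B_i$, for $j>i$, we see that every $B_i$ straddles $D$. If $g<B_i$, then $gH_S\subsetneq gH_i\subset D^L$, and dually for $D^R$. So the invariance group is $H_S$, and (\ref{bounded}) shows that $D/H_S$ is not principal.
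\end{proof}

\defn We denote by $\inc(\g)$ the set of limit segments satisfying (2).\e

Thus, the skeleton and $\inc(\g)$ determine which types of cuts occur with each invariance group, together with their characters.

\section{Groups with prescribed invariance groups}\label{secInv}

\subsection{Subgroups of a Hahn product}
Fix an ordered set $I$ and non-zero subgroups $C_i\subset\R$, scaled so that $1\in C_i$. Let $\hh$ be the group of all $x\in\rlex$ with $x_i\in C_i$ for all $i$. Call a subgroup $\g\subset\hh$ \emph{full} if it is closed under truncations and contains all elements of $\hh$ of finite support. A full subgroup has skeleton $(I,(C_i))$, with $H_i=\{x\in\g\mid x_{<i}=0\}$.

The next lemma parallels the description of non-ball cuts in \cite[Sec. 4.1]{KN}.

\begin{lemma}\label{Trunc}
Let $\g$ be full. A limit segment $S$ belongs to $\inc(\g)$ if and only if there is $x\in\hh\setminus\g$ with $\supp(x)\subset S$ and $x_{<i}\in\g$ for all $i\in S$.
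\end{lemma}

\begin{proof}
Given a nest $(b^i+H_i)_{i\in S}$, there is a unique $x\in\R^I$, vanishing outside $S$, such that $x_{<i}=(b^i)_{<i}$ for all $i\in S$. Its support is well-ordered, since this holds below each $i\in S$. Conversely, any $x\in\hh$ supported in $S$ with all these $x_{<i}$ in $\g$ gives the nest $(x_{<i}+H_i)_{i\in S}$. The intersection of the nest is $\{y\in\g\mid y_S=x\}$, which is non-empty exactly when $x\in\g$.
\end{proof}

\begin{lemma}\label{Build}
Let $\cS$ be a set of limit segments. Suppose that for each $S\in\cS$ we are given a $\Q$-subspace $W_S\subset\rlex$ and an element $z^S\in\hh$ supported in $S$, such that:
\begin{enumerate}
\item[(i)] $x_{<i}\in W_S$ for all $x\in\rlex$ and $i\in S$;
\item[(ii)] $z^S\notin W_S$;
\item[(iii)] $(z^T)_S\in W_S$ for all $T\in\cS$ with $T\supsetneq S$.
\end{enumerate}
Then $\g=\{x\in\hh\mid x_S\in W_S\mbox{ for all }S\in\cS\}$ is full and $\inc(\g)=\cS$. If all $C_i$ are divisible, so is $\g$.
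\end{lemma}

\begin{proof}
By (i), we have $x_T\in W_S$ for every $x$ and every initial segment $T\subsetneq S$. Since $(x_T)_S$ equals $x_S$ or $x_T$, according to whether $S\subset T$ or $T\subsetneq S$, the group $\g$ is closed under truncations. It contains the elements of finite support by (i). The claim on divisibility is clear.

Let $S\in\cS$. Then $z^S\notin\g$ by (ii). For $i\in S$ and $U\in\cS$, the truncation of $(z^S)_{<i}$ by $U$ lies in $W_U$. This follows from (iii) if $U\subset I_{<i}$, and from (i) otherwise. So $(z^S)_{<i}\in\g$, and $S\in\inc(\g)$ by Lemma \ref{Trunc}.

Let $S\notin\cS$ be a limit segment, and let $x\in\hh$ be supported in $S$, with $x_{<i}\in\g$ for all $i\in S$. Take $U\in\cS$. If $U\subsetneq S$, then $x_U=(x_{<i})_U\in W_U$ for any $i\in S\setminus U$. If $U\supsetneq S$, then $x_U=x_S\in W_U$ by (i). Hence $x\in\g$, and $S\notin\inc(\g)$.
\end{proof}

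\subsection{Free sets of ordinals}
A \emph{club} in a limit ordinal is a closed unbounded subset. An uncountable regular cardinal $\tau$ is \emph{subtle} if, for every club $E\subset\tau$ and all sets $A_\delta\subset\delta$ ($\delta\in E$), there are $\delta<\ep$ in $E$ with $A_\delta=A_\ep\cap\delta$. This notion is due to Jensen and Kunen. Subtle cardinals are strongly inaccessible \cite{Bau}.

\defn A set $X$ of non-zero limit ordinals is \emph{free} if there are functions $w^\delta\colon\delta\to\Z$, for $\delta\in X$, with the following property. No $w^\delta$ agrees, on a non-empty final segment of $\delta$, with a (possibly empty) $\Q$-linear combination of the $w^\ep$ with $\ep>\delta$.\e

Let $L(\tau)$ be the set of non-zero limit ordinals below $\tau$. The next proof shows that a least counterexample must be subtle. Characterizations of the first subtle cardinal as a least counterexample are a theme of Friedman's work \cite{Fri}.

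\begin{lemma}\label{Free}
If there is no subtle cardinal $\le\chi$, then $L(\chi+1)$ is free.
\end{lemma}

\begin{proof}
Singletons and subsets of free sets are free. The union of two disjoint free sets $X_0,X_1$ is free as well: for $\delta\in X_k$, move the value $w^\delta(\xi)$ to the position $2\cdot\xi+k$, and put zeros at the positions of the other parity. So finite unions of free sets are free.

Assume that the lemma fails, and let $\tau$ be least such that $L(\tau)$ is not free. By the above, $\tau$ is a limit ordinal, and $\omega<\tau\le\chi$. For a club $E\subset\tau$, let $E'$ be the set of its non-zero limit points below $\tau$.\e

\emph{Step 1. For no club $E$ is $E'$ free.} It suffices to show that $L(\tau)\setminus E'$ is free. We may assume that $0\in E$. Each $\delta\in L(\tau)\setminus E'$ satisfies $\gamma<\delta\le\gamma'$ for a unique pair of consecutive elements $\gamma,\gamma'$ of $E$. For each such pair, fix functions witnessing that $L(\gamma'+1)$ is free. Use them for the $\delta\in(\gamma,\gamma']$, after replacing their values on $[0,\gamma]$ by zeros. If $\ep>\delta$ lies in a later interval, then $w^\ep$ vanishes on $\delta$. So these functions witness freeness.\e

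\emph{Step 2. The ordinal $\tau$ is a regular cardinal.} Otherwise, there is a club $E$ with increasing enumeration $(c_\xi)_{\xi<\sigma}$, where $\sigma<\tau$. Then $E'=\{c_\delta\mid\delta\in L(\sigma)\}$. Transport the witnesses for $L(\sigma)$ along $\xi\mapsto c_\xi$, and extend them by zero outside $E$. This shows that $E'$ is free, against Step 1.\e

\emph{Step 3. The cardinal $\tau$ is strongly inaccessible.} Suppose that $2^\sigma\ge\tau$ for an infinite cardinal $\sigma<\tau$. The $\Q$-span of $\Z^\sigma$ has uncountable cardinality $2^\sigma$, hence dimension $2^\sigma$. Choose linearly independent $f_\delta\in\Z^\sigma$, for $\delta<\tau$. Let $E=\{\sigma\cdot\xi\mid\xi<\tau\}$, and for $\delta\in E'$ put
$$w^\delta(\sigma\cdot\xi+\eta)=f_\delta(\eta),\qquad \eta<\sigma.$$
Every non-empty final segment of $\delta$ contains a whole interval $[\sigma\cdot\xi,\sigma\cdot\xi+\sigma)$. So $E'$ is free, against Step 1.\e

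\emph{Step 4.} As $\tau$ is not subtle, there are a club $E_0$ and sets $A_\delta\subset\delta$ with $A_\delta\ne A_\ep\cap\delta$ for all $\delta<\ep$ in $E_0$. By Step 3, we can choose injections $c_\gamma\colon\mathcal P(\gamma)\to\tau$, for $\gamma<\tau$, whose images $J_\gamma$ are bounded and satisfy $J_\gamma<J_{\gamma'}$ for $\gamma<\gamma'$. Consider the club
$$E=\{\delta\in E_0\mid J_\gamma\subset\delta\mbox{ for all }\gamma<\delta\}.$$
For $\delta\in E'$, let $w^\delta$ be the indicator function of $\{c_\gamma(A_\delta\cap\gamma)\mid\gamma<\delta\}$, a cofinal subset of $\delta$. If $\ep>\delta$ lies in $E'$, then $A_\ep\cap\gamma\ne A_\delta\cap\gamma$ for all large $\gamma<\delta$. For these $\gamma$, the function $w^\ep$ vanishes at $c_\gamma(A_\delta\cap\gamma)$, while $w^\delta$ does not. Hence $E'$ is free, a final contradiction.
\end{proof}

\subsection{The optimal bound}

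\begin{theorem}\label{Subtle}
Let $(I,(C_i)_{i\in I})$ be a skeleton.
\begin{enumerate}
\item Suppose that there is no subtle cardinal $\le|I|$. Then every set $\cS$ of limit segments of $I$ equals $\inc(\g)$ for some ordered abelian group $\g$ with this skeleton. If all $C_i$ are divisible, $\g$ can be chosen divisible.
\item Suppose that $I=\tau$ is a subtle cardinal. Then no Conradian group with this skeleton satisfies $\inc(\g)\supset L(\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\chi=|I|$, and let $(w^\delta)$ witness that $L(\chi+1)$ is free. Fix an auxiliary well-ordering $\prec$ of $I$, of type $\chi$. For a limit segment $S$, define $p^S_\xi$ recursively as the $\prec$-least element of $S$ which is greater, in the ordering of $I$, than all $p^S_\eta$ with $\eta<\xi$. Continue as long as such an element exists. We obtain an increasing cofinal sequence in $S$, whose length $\delta(S)$ is a non-zero limit ordinal. The sequence is also $\prec$-increasing, so $\delta(S)\le\chi$.

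For limit segments $S\subsetneq T$, one of the following holds.
\begin{enumerate}
\item[(a)] $p^T_\xi=p^S_\xi$ for all $\xi<\delta(S)$, and $\delta(T)>\delta(S)$.
\item[(b)] There is $i\in S$ such that all $p^T_\xi$ belonging to $S$ are smaller than $i$.
\end{enumerate}
Indeed, suppose that the sequences first differ at $\xi<\delta(S)$. If $p^T_\xi$ were in $S$, it would equal $p^S_\xi$ by $\prec$-minimality. Hence $p^T_\xi>S$, and (b) holds with $i=p^S_\xi$. If they do not differ below $\delta(S)$, we get (a), because $T\ne S$.

For $S\in\cS$, put
$$z^S=\sum\nolimits_{\xi<\delta(S)}w^{\delta(S)}(\xi)\,e_{p^S_\xi}\in\hh.$$
Let $W_S$ be the $\Q$-span of the elements listed in (i) and (iii) of Lemma \ref{Build}. If $T$ satisfies (b), then $(z^T)_S$ is already listed in (i). So if $z^S\in W_S$, we can write
$$z^S=x_{<i}+q_1(z^{T_1})_S+\cdots+q_n(z^{T_n})_S,$$
with $i\in S$, $q_k\in\Q$ and all $T_k$ satisfying (a). Compare the coordinates at the points $p^S_\xi\ge i$. We find $w^{\delta(S)}=\sum_kq_kw^{\delta(T_k)}$ on a non-empty final segment of $\delta(S)$, which is impossible. Thus (ii) holds, and Lemma \ref{Build} provides $\g$.

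(2) Suppose that for each $\delta\in L(\tau)$ there is a nest $(B^\delta_i)_{i<\delta}$ with empty intersection. Each coset of $H_i$ contains at most $2^{\aleph_0}$ cosets of $H_{i+1}=H_i^*$. Label them, once and for all, by distinct subsets of $\omega$. Let $\ell^\delta_i$ be the label of $B^\delta_{i+1}$ inside $B^\delta_i$. For $\delta$ in the club of non-zero solutions of $\omega\cdot\delta=\delta$, put
$$A_\delta=\{\omega\cdot i+n\mid i<\delta,\ n\in\ell^\delta_i\}\subset\delta.$$
Since $\tau$ is subtle, there are $\delta<\ep$ in this club with $\ell^\delta_i=\ell^\ep_i$ for all $i<\delta$.

By induction, $B_i^\delta=B_i^\ep$ for all $i<\delta$. For $i=0$ both cosets equal $\g$, and successor steps follow from the labels. At a limit $j$, both cosets lie in $\bigcap_{i<j}B_i^\delta$, which is then a single coset of $\bigcap_{i<j}H_i=H_j$. Therefore $\bigcap_{i<\delta}B_i^\delta$ contains $B^\ep_\delta$, a contradiction.
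\end{proof}

\section{The spectrum of an ordered group}\label{secSpec}

\subsection{Admissible quadruples}\mbox{}

\defn The \emph{spectrum} of a non-trivial Conradian group $\g$ is the quadruple $(\cB(\g),\cN(\g),\mu(\g),\theta(\g))$, where:
\begin{itemize}
\item $\cB(\g)$ is the set of characters of the non-principal proper ball cuts;
\item $\cN(\g)$ is the set of all $\ka$ such that some non-ball cut has character $(\ka,\ka)$;
\item $\mu(\g)=\coini(\g_{>1})$ and $\theta(\g)=\cofin(\g)$.
\end{itemize}

The principal cuts have characters $(1,\mu(\g))$ and $(\mu(\g),1)$. By Theorem \ref{Char} and Lemma \ref{CofH}, $\theta(\g)=\max(\aleph_0,\coini(I))$. Likewise, $\mu(\g)=\max(\aleph_0,\cofin(I))$, unless $I$ is a discrete segment, in which case $\mu(\g)=1$. Moreover, if no proper cut in $I$ is discrete, then
\begin{equation}\label{Bsigma}
\cB(\g)=\{(\ka,\la),(\la,\ka)\mid(\ka,\la)\in\Sigma(I)\}.
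\end{equation}

\noindent{\bf Notation. }For a set $\cB\subset\reg\times\reg$, let $\cR$ be the set of all entries of its pairs, and let $\rho=\min(\reg\setminus\cR)$. For $\cB=\cB(\g)$ we write $\cR(\g)$.

\defn Let $\cN\subset\reg$ be a set, $\mu\in\{1\}\cup\reg$ and $\theta\in\reg$. The quadruple $(\cB,\cN,\mu,\theta)$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\cB$ is symmetric, and $\cR=\{\ka\in\reg\mid\ka<\rho\}$;
\item[(A2)] $\mu\le\rho$, \ $\theta\le\rho$, \ and $\cN\subset\cR\cup\{\mu\}$;
\item[(A3)] if $\rho$ is weakly compact, then $\mu=\rho$ or $\theta=\rho$.
\end{enumerate}

\begin{theorem}\label{Spec}
\begin{enumerate}
\item The spectrum of a Conradian group is admissible.
\item Every admissible quadruple $(\cB,\cN,\mu,\theta)$ is the spectrum of an ordered abelian group $\g$. It can be chosen divisible if $\mu\ne1$.
\item Suppose, in (2), that $\cB\ne\emptyset$, and let $\g_0\neq0$ be an ordered abelian group. Then $\g$ can be chosen to contain $\g_0$ if and only if
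\begin{equation}\label{ext}
\cR(\g_0)\subset\cR,\qquad\theta(\g_0)\in\cR\cup\{\theta\},\qquad\mu(\g_0)\in\cR\cup\{1,\mu\}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We start with the necessary conditions.

\begin{lemma}\label{Rset}
Let $\g$ be Conradian. If $|I|=1$, then $\cR(\g)=\emptyset$. Otherwise $\aleph_0\in\cR(\g)$, and an uncountable $\ka\in\reg$ lies in $\cR(\g)$ if and only if $I$ contains a bounded monotone $\ka$-sequence.
\end{lemma}

\begin{proof}
By Theorem \ref{Char}, $\cR(\g)$ consists of the $\hla(S)$ for all proper cuts $S$ in $I$, and the $\hka(S)$ for the non-discrete ones. If $j\in I$ is not minimal, then $S=I_{<j}$ is proper and $\hla(S)=\aleph_0$. A bounded monotone $\ka$-sequence determines a proper cut with $\ka(S)=\ka$ or $\la(S)=\ka$, and conversely. Finally, a cut with infinite $\ka(S)$ is not discrete.
\end{proof}

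\begin{proof}[Proof of Theorem \ref{Spec}, necessity]
The symmetry of $\cB(\g)$ is visible in Figure \ref{Table}, and the rest of (A1) follows from Lemma \ref{Rset}. If $\cofin(I)$ or $\coini(I)$ exceeded $\rho$, then $I$ would contain a bounded monotone $\rho$-sequence, and $\rho\in\cR$. So $\mu,\theta\le\rho$.

A non-ball cut with invariance group $H_S$ contributes $\hka(S)$ to $\cN$, and $S$ is not discrete. This cardinal lies in $\cR$ if $S\ne I$, and equals $\mu$ if $S=I$. This proves (A2).

If $\rho$ is weakly compact, it is a limit cardinal, so Lemma \ref{Rset} gives $|I|\ge\rho$. Hence $I$ contains a monotone $\rho$-sequence. As it cannot be bounded, it is cofinal or coinitial. This proves (A3).

Now let $\g_0\subset\g$ be as in (3). The index set $I_0$ of $\g_0$ embeds in $I$, and $\aleph_0\in\cR$. So $\cR(\g_0)\subset\cR$, by Lemma \ref{Rset}. If $\ka=\theta(\g_0)\notin\cR$, then $\ka$ is uncountable and $I$ contains a decreasing $\ka$-sequence. It is unbounded, so $\theta=\ka$. The argument for $\mu(\g_0)$ is dual.
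\end{proof}

\subsection{Ordered sets with prescribed characters}
In this subsection, $\cB\ne\emptyset$ satisfies (A1), so that $\rho$ is uncountable. Fix a map $\varphi\colon\cR\to\cR$ with $(\ka,\varphi(\ka))\in\cB$ for all $\ka$, and put $\pi=\varphi(\aleph_0)$. We use a lexicographic product whose factors depend on the earlier coordinates. This device, and the role of $\varphi$, come from \cite{Hau} and \cite{KKS}.

\begin{lemma}\label{Tree}
Let $X\ne\emptyset$ be an ordered set with no endpoints and no bounded monotone $\rho$-sequence. Then $X$ is cofinal and coinitial in an ordered set $Y$ with $\Sigma(Y)\subset\cB$. Moreover, $\Sigma(Y)$ contains every element of $\cB$ which is the character of a cut in $X$.
\end{lemma}

\begin{proof}
Call a set \emph{tame} if it satisfies the hypotheses on $X$ and all its non-principal proper cuts have character in $\cB$. For $a,b\in\cR$, the set $a\opp+b$ is tame, as all its proper cuts are principal.

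Insert one new point in each non-principal proper cut of $X$ whose character is not in $\cB$. In the resulting set, all intervals $[x,y)$ and $(x,y]$ with $x<y$ meet $X$. So it has no bounded monotone $\rho$-sequence, and its non-principal proper cuts correspond to the unfilled non-principal proper cuts of $X$, with the same characters. Thus, we may assume that $X$ is tame.

We define recursively \emph{nodes} of length $\nu\le\pi$, and a tame set $X_t$ for each node $t$ of length $<\pi$. A node is a sequence $t=(t_\alpha)_{\alpha<\nu}$ with $t_\alpha\in X_{t|\alpha}$ for all $\alpha$. We put $X_\emptyset=X$. For $0<\nu<\pi$ we put $X_t=a_t\opp+b_t$, as follows.
\begin{itemize}
\item If $\nu$ is a limit, then $a_t=b_t=\varphi(\cofin(\nu))$.
\item If $t=s^\frown x$, consider the cuts $x^\pm$ in $X_s$. We take $a_t=\varphi(\hka(x^-))$. We take $b_t=\aleph_0$ if $x^+$ is a jump, and $b_t=\varphi(\la(x^+))$ otherwise.
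\end{itemize}
All arguments of $\varphi$ lie in $\cR$, because $\pi<\rho$ and $X_s$ is tame.

Let $Y$ be the lexicographically ordered set of nodes of length $\pi$. Let $Y_t$ be the non-empty convex subset of those which extend $t$. If $t$ has length $<\pi$, then $Y_t=\sum_{x\in X_t}Y_{t^\frown x}$ has the same cofinality and coinitiality as $X_t$. Choosing one point in each $Y_{(x)}$ embeds $X$ cofinally and coinitially in $Y$.

Let $D$ be a proper cut in $Y$. The nodes $t$ such that $Y_t$ straddles $D$ form a non-empty chain, closed under restriction.

Suppose that the chain has a longest node $s$. Then $D$ induces a proper cut $F$ in $X_s$. If $F^L$ has a maximum $x$, then $\ka(D)=b_{s^\frown x}$, and otherwise $\ka(D)=\ka(F)$. The dual statement holds for $\la(D)$. Hence the character of $D$ is
$$
\begin{array}{ll}
(\ka(F),\la(F)),&\mbox{if $F$ is not principal},\\
(\ka(F),\varphi(\ka(F))),&\mbox{if }\ka(F)>1=\la(F),\\
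(\varphi(\la(F)),\la(F)),&\mbox{if }\ka(F)=1<\la(F),\\
(\aleph_0,\pi),&\mbox{if $F$ is a jump}.
\end{array}
$$
All these pairs lie in $\cB$. The first line, with $s=\emptyset$, also proves the last claim of the lemma.

Otherwise, the union of the chain is a node $t$ of limit length $\nu\le\pi$, and $Y_t$ does not straddle $D$. Suppose that $Y_t\subset D^R$; the other case is dual. Any $y<Y_t$ lies below some $Y_{t|\alpha}$, $\alpha<\nu$, and each $Y_{t|\alpha}$ meets $D^L$. Thus $D=(Y_t)^-$, and Lemma \ref{Chain}, applied to the sets $\{y\mid y<Y_{t|\alpha}\}$, gives $\ka(D)=\cofin(\nu)$. If $\nu<\pi$, then $\la(D)=\varphi(\cofin(\nu))$. If $\nu=\pi$, then $Y_t$ is a point and $(\hka(D),\hla(D))=(\pi,\aleph_0)$. In both cases we obtain a pair in $\cB$.
\end{proof}

\begin{proposition}\label{Index}
Let $\mu,\theta\le\rho$ be infinite regular cardinals satisfying (A3). Let $I_0$ be a possibly empty ordered set with no bounded monotone $\rho$-sequence. Assume that $\cofin(I_0)=\rho$ implies $\mu=\rho$, and that $\coini(I_0)=\rho$ implies $\theta=\rho$. Then there is an ordered set $I\supset I_0$ such that
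$$\Sigma(I)=\cB,\qquad\cofin(I)=\mu,\qquad\coini(I)=\theta,$$
and $I\setminus I_0$ contains pairwise disjoint subsets $P_\ka\simeq\ka$, for $\ka\in\cR\cup\{\mu\}$.
\end{proposition}

\begin{proof}
Call an ordered set \emph{short} if it has no monotone $\rho$-sequence. Since $\rho$ is regular, a sum of short sets over a short index set is short. We can write
$$I_0=\sum\nolimits_{\alpha\in\theta\opp}I^-_\alpha+\sum\nolimits_{\alpha<\mu}I^+_\alpha,$$
with short, possibly empty, summands. Indeed, split $I_0$ at one of its points, if there is any. The upper half is short unless $\cofin(I_0)=\rho=\mu$. In that case, a cofinal $\rho$-sequence divides it into $\mu$ bounded pieces. The lower half is treated dually.

For $(\ka,\la)\in\cB$, consider the short \emph{block} $\ka+\la\opp$. There are at most $\rho$ blocks. We distribute them among short sets $V^\pm_\alpha$ as follows. If $\mu=\rho$, each block is a different $V^+_\alpha$. If $\theta=\rho\neq\mu$, each block is a different $V^-_\alpha$. Otherwise, $\rho$ is not weakly compact, by (A3). Then the set $\cB$ admits a short ordering, and we let $V^+_0$ be the corresponding sum of all the blocks. All remaining $V^\pm_\alpha$ are empty. With new points $p_\alpha,q_\alpha$, put
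$$X=\sum_{\alpha\in\theta\opp}\left(\{q_\alpha\}+V^-_\alpha+I^-_\alpha\right)+\sum_{\alpha<\mu}\left(I^+_\alpha+V^+_\alpha+\{p_\alpha\}\right).$$
This set has cofinality $\mu$ and coinitiality $\theta$. A bounded subset meets fewer than $\rho$ summands, so it is short. Each pair in $\cB$ is the character of the cut in the middle of its block. Hence the set $I=Y$ of Lemma \ref{Tree} has the required invariants.

For $\ka\in\cR$, let $P_\ka$ be the first summand of the block of $(\ka,\varphi(\ka))$. If $\mu=\rho$, let $P_\rho=\{p_\alpha\mid\alpha<\rho\}$.
\end{proof}

\subsection{Realization of the admissible quadruples}

\begin{proof}[Proof of Theorem \ref{Spec}, sufficiency]
If $\cB=\emptyset$, then $\theta=\rho=\aleph_0$. The three admissible quadruples of this kind are the spectra of $\Z$, $\Q$ and $\R$. Let $\cB\ne\emptyset$. As $\g_0=\Z$ satisfies (\ref{ext}), it suffices to construct $\g$ containing a given $\g_0$ which satisfies (\ref{ext}).

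Suppose that $\mu\ne1$. By Lemma \ref{Rset} and (\ref{ext}), Proposition \ref{Index} applies to the index set $I_0$ of $\g_0$. Take $I$ and the $P_\ka$ provided by it, and let all $C_i=\R$. For $\ka\in\cN$, let $S_\ka$ be the initial segment generated by $P_\ka$. It is a limit segment of cofinality $\ka$. Put
$$z^{S_\ka}=\sum\nolimits_{p\in P_\ka}e_p,\qquad W_{S_\ka}=\{x\in\rlex\mid|\supp(x)\cap P_\ka|<\ka\}.$$
Conditions (i) and (ii) of Lemma \ref{Build} are clear, and (iii) holds because the $P_\ka$ are disjoint. We obtain a divisible full group $\g$ with $\inc(\g)=\{S_\ka\mid\ka\in\cN\}$. Proposition \ref{Nest} and Theorem \ref{Char} give $\cN(\g)=\cN$, and (\ref{Bsigma}) gives $\cB(\g)=\cB$. Also, $\mu(\g)=\mu$ and $\theta(\g)=\theta$. Since $I_0$ meets no $P_\ka$, the group $\g$ contains $\R^{I_0}_{\op{lex}}$, and so a copy of $\g_0$.

Suppose that $\mu=1$. Then $(\cB,\cN,\pi,\theta)$ is admissible, and $\g_0$ satisfies (\ref{ext}) for it. Let $\g'\supset\g_0$ be the group just constructed for this quadruple, with index set $I'$. Let $\g$ be the lexicographic product $\g'\times\Z$. Its index set is $I'$ with a maximum added. The only new proper cut is $I'$ itself, which contributes $(\pi,\aleph_0)\in\cB$ to (\ref{Bsigma}). By Theorem \ref{Char}, the invariance group of a non-ball cut in $\g$ contains $\{0\}\times\Z$. So the non-ball cuts of $\g$ correspond to those of $\g'$, with the same characters. Hence $\g$ has spectrum $(\cB,\cN,1,\theta)$.
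\end{proof}

\section{Applications to ordered fields}\label{secFields}

By the spectrum of an ordered field we mean that of its additive group.

\begin{theorem}\label{Fields}
A quadruple $(\cB,\cN,\mu,\theta)$ is the spectrum of an ordered field if and only if it is admissible and $\mu=\theta$. In this case, it is the spectrum of a real closed field $K$. If $\cB\ne\emptyset$, then $K$ can be chosen to contain a given ordered field $K_0$ if and only if the additive group of $K_0$ satisfies (\ref{ext}).
\end{theorem}

\begin{proof}
In a field, the map $x\mapsto1/x$ shows that $\mu=\theta$. The other conditions are necessary by Theorem \ref{Spec}. For the converse, the case $\cB=\emptyset$ is covered by $\R$ and the field of real algebraic numbers. Let $\cB\ne\emptyset$, and let $K_0$ satisfy (\ref{ext}); for instance, $K_0=\Q$.\e

\emph{The value group.} Let $G_0$ be the natural value group of $K_0$, and let $I_0$ be the index set of $G_0$. By Lemma \ref{Rset}, $G_0$ has no bounded monotone $\rho$-sequence. Hence neither does $I_0$. Also, $\cofin(I_0)\ne\rho$, since otherwise $G_0$ would contain a decreasing $\rho$-sequence of positive elements. If $\coini(I_0)=\rho$, then $\theta(K_0)=\coini(G_0)=\rho$, and so $\theta=\rho$.

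Thus, Proposition \ref{Index} applies to $I_0\opp$, with $(\theta,\pi)$ in place of $(\mu,\theta)$. Reversing the resulting ordering, we get $I\supset I_0$ with
$$\Sigma(I)=\cB,\qquad\cofin(I)=\pi,\qquad\coini(I)=\theta,$$
and pairwise disjoint subsets $P_\ka\simeq\ka\opp$ of $I\setminus I_0$, for $\ka\in\cN$.

Put $G=\rlex$. By Proposition \ref{Nest} and Lemma \ref{Trunc}, $G$ has only ball cuts. So its spectrum is $(\cB,\emptyset,\pi,\theta)$. The principal cuts contribute $(\aleph_0,\pi)$ and $(\pi,\aleph_0)$ to $\Sigma(G)$, and these pairs lie in $\cB$. Therefore $\Sigma(G)=\cB$.\e

\emph{The field.} We restrict the supports of power series, in the spirit of Rayner \cite{Ray}. Let $\cJ$ be the set of all $J\subset I$ such that $|J\cap P_\ka|<\ka$ for every $\ka\in\cN$. Put
$$G_J=\{g\in G\mid\supp(g)\subset J\},\qquad K=\bigcup\nolimits_{J\in\cJ}\R((G_J))\subset\R((G)).$$
Since $\cJ$ is closed under finite unions, $K$ is a directed union of real closed fields, and so it is real closed. As $I_0\in\cJ$ and $G_0\otimes\Q$ embeds in $G_{I_0}$, the field $K_0$ embeds in $K$.

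The support of any $g\in G$ is well-ordered, so it meets each $P_\ka$ in a finite set and belongs to $\cJ$. Hence $K$ contains all monomials $t^g$. It is clearly closed under truncations, so it is a full subgroup of $\R^G_{\op{lex}}$. By (\ref{Bsigma}), $\cB(K)=\cB$. Also, $\mu(K)=\theta(K)=\theta$.\e

\emph{The non-ball cuts.} All components of $K$ equal $\R$. By Proposition \ref{Nest} and Theorem \ref{Char}, $\cN(K)=\{\cofin(S)\mid S\in\inc(K)\}$. For a series $x$, let $J(x)\subset I$ be the union of the supports of its exponents. Then $x\in K$ if and only if $J(x)\in\cJ$.

Let $S\in\inc(K)$, and take $x\notin K$ as in Lemma \ref{Trunc}. There is $\ka\in\cN$ with $|J(x)\cap P_\ka|=\ka$. For $g\in S$, let $U_g$ be the initial segment of $P_\ka\opp\simeq\ka$ generated by $J(x_{<g})\cap P_\ka$. Since $x_{<g}\in K$ and $\ka$ is regular, $U_g\ne P_\ka\opp$. Since $J(x)=\bigcup_{g\in S}J(x_{<g})$, the $U_g$ cover $P_\ka\opp$. Lemma \ref{Chain} gives $\cofin(S)=\ka\in\cN$.

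Conversely, let $\ka\in\cN$. The $e_p$, for $p\in P_\ka$, form an increasing $\ka$-sequence in $G$. Let $S$ be the initial segment that they generate, and put $x=\sum_{p\in P_\ka}t^{e_p}$. Then $J(x)=P_\ka\notin\cJ$. For $g\in S$, the set $J(x_{<g})$ is a subset of $P_\ka$ of size $<\ka$. It meets no other $P_{\ka'}$, so it belongs to $\cJ$. By Lemma \ref{Trunc}, $S\in\inc(K)$. Hence $\cN(K)=\cN$.
\end{proof}

\begin{corollary}\label{Plain}
For a set $\Sigma\subset\reg\times\reg$, the following conditions are equivalent.
\begin{enumerate}
\item $\Sigma$ is the set of characters of the non-principal proper cuts of a real closed field.
\item The same holds for some Conradian group.
\item $\Sigma$ is symmetric, and the entries of its pairs form an initial segment of $\reg$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly, (1) implies (2). Under (2), we have $\Sigma=\cB\cup\{(\ka,\ka)\mid\ka\in\cN\}$ for an admissible quadruple. Its set of entries is $\cR$ or $\cR\cup\{\rho\}$, which gives (3). Under (3), apply Theorem \ref{Fields} to $(\Sigma,\emptyset,\rho,\rho)$.
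\end{proof}

\begin{corollary}
For any ordered field $K_0$ and any set $\cN\subset\reg$, there is a real closed extension of $K_0$ whose cuts of symmetric character are exactly its non-ball cuts, and their characters are exactly the $(\ka,\ka)$ with $\ka\in\cN$.
\end{corollary}

\begin{proof}
Choose a successor cardinal $\rho$ greater than $\aleph_1$, $|K_0|$ and all elements of $\cN$. Let $\cB$ consist of all pairs of distinct infinite regular cardinals below $\rho$. Apply Theorem \ref{Fields} to $(\cB,\cN,\rho,\rho)$.
\end{proof}

The case $\cN=\emptyset$ is Shelah's theorem on the existence of symmetrically complete extensions \cite{She}.

Theorem \ref{Fields} leaves us free to choose the value group. We have not obtained an analogue of Theorem \ref{Subtle} for fields with a prescribed value group.

\end{document}
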